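\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{subsection}

\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fb}{\mathfrak b}
\newcommand{\Fu}{\mathfrak u}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\FA}{\mathfrak A}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\bm}{\mathbf m}
\newcommand{\bla}{\boldsymbol\lambda}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
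\newtheorem*{question}{Open Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\Large\bf Mirkovi\'c-Vilonen polytopes lying in a Demazure crystal:\\
the Kac-Moody case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any symmetrizable Kac-Moody algebra and any convex order on its positive roots, we characterize the elements of a Demazure crystal by the edges along the corresponding path through their Mirkovi\'c-Vilonen polytopes. The test follows a single Weyl group element along the path. A real edge acts on it by a reflection, and an imaginary edge by a map determined by its decoration. In every affine type we show that this map is a translation, whose coordinates are the numbers of parts of the decorating partitions. In finite type we recover a theorem of Naito and Sagaki.
\end{abstract}

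\section{Introduction.}

Let $\Fg$ be a symmetrizable Kac-Moody algebra with Weyl group $W$, and let $\CB(\infty)$ be the crystal basis of the negative part of $U_q(\Fg)$. In finite type, Kamnitzer \cite{Kam} identified $\CB(\infty)$ with the set of Mirkovi\'c-Vilonen (MV) polytopes. A reduced word for the longest element $w_0$ selects a path along the edges of a polytope, and the lengths of these edges form its Lusztig datum. Baumann, Kamnitzer and Tingley \cite{BKT} extended this picture to symmetric affine types, and Tingley and Webster \cite{TW} to all symmetrizable types. There, reduced words are replaced by convex orders on the positive roots, and an edge parallel to an imaginary root carries a decoration. In affine type the decoration is a tuple of partitions.

For $x\in W$, let $\CB_x(\infty)\subset\CB(\infty)$ be the Demazure crystal. In finite simply-laced type, Naito and Sagaki \cite[Theorem~3.2.1]{NS} proved that a polytope lies in $\CB_x(\infty)$ exactly when the letters at which its Lusztig datum vanishes contain a reduced word for $xw_0$. Both this statement and its proof by braid moves depend on the existence of $w_0$.

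In this paper we give a criterion for every symmetrizable $\Fg$ and every convex order $\prec$. Start with $y=x$ and run through the positive roots in increasing order. At a real root $\beta$, replace $y$ by $s_\beta y$ if the edge parallel to $\beta$ is nonzero or if $s_\beta y<y$. At a nonzero imaginary edge, apply a map attached to its decoration. The polytope lies in $\CB_x(\infty)$ if and only if this process ends at the unit element; see Theorem~\ref{thm:main}. When the path has only real edges, this says that $x$ is an increasing product of reflections in which every nonzero edge is represented; see Theorem~\ref{thm:real}. That is the Naito-Sagaki condition, written without $w_0$.

In all affine types, twisted or not, we determine the imaginary step explicitly. The criterion becomes the existence of a factorization
\[
x=s_{\beta_1}\cdots s_{\beta_k}\;t_{\nu}\;s_{\beta_{k+1}}\cdots s_{\beta_q},
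\qquad
\beta_1\prec\dots\prec\beta_k\prec\delta\prec\beta_{k+1}\prec\dots\prec\beta_q,
\]
in which every nonzero real edge is represented, and where the $j$-th coordinate of the translation $t_\nu$ is the number of parts of the $j$-th partition; see Theorem~\ref{thm:aff}. In indefinite type the map attached to an imaginary edge is canonical, but we do not obtain a closed formula for it.

Let us mention related work. In finite type, Kato, Naito and Sagaki \cite{KNS} gave a necessary polytopal condition for membership in a Demazure crystal, and Dykes \cite{Dk} studied the polytopes whose Lusztig data are supported on an inversion set. In Kac-Moody type, Demazure crystals have been described in string and polyhedral coordinates \cite{Li,N}; we know of no earlier description by Lusztig data. The closest result is Knutson's degeneration of Schubert patches to subword complexes \cite{Kn1}, which corresponds to Lusztig data supported on a finite initial segment of $\prec$. Our step at a real root is an algebraic form of his geometric vertex decomposition. The use of Frobenius splitting to show that a degeneration is reduced is also a known technique; see \cite{Kn2}, and \cite{KuL} for the algebraic splitting. Increasing products of reflections and twisted lengths go back to Dyer \cite{Dy}. Orbits of nonstandard Borel subgroups were studied by Billig and Dyer \cite{BD}, and twisted Bruhat orders were applied to affine Demazure weight polytopes in \cite{BJK}.

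The paper is arranged as follows. Section~\ref{sec:MV} recalls MV polytopes and Lusztig data. The main results are stated in \S\ref{subsec:main}, and real edges are treated in \S\S\ref{subsec:link} and \ref{subsec:real}. Section~\ref{sec:imag} treats imaginary edges and proves Theorem~\ref{thm:main}. Section~\ref{sec:aff} computes the imaginary step in affine type and ends with an open problem.

\section{Mirkovi\'c-Vilonen polytopes.}\label{sec:MV}

\subsection{Convex orders.}\label{subsec:convex}

Let $\Fh$ be the Cartan subalgebra of $\Fg$, $\alpha_i$ the simple roots, $Q$ the root lattice, and $\Delta_+$ the set of positive roots. Put $\BN=\BZ_{\ge0}$ and $\Inv(y)=\{\beta\in\Delta_+\mid y^{-1}\beta<0\}$ for $y\in W$.

When ordering roots, we identify proportional ones. A total order $\prec$ on $\Delta_+$ is \emph{convex} if, for each initial segment $S$ with complement $T$, the cones spanned by $S$ and $T$ meet only in $0$. We call such a pair $(S,T)$ a \emph{cut}. We use the following facts \cite[Lemmas~1.10 and 1.14]{TW}.
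\begin{itemize}
\item On roots of bounded height, each cut is given by the sign of a linear form $\theta:Q\to\BZ$, positive on $S$ and negative on $T$. Likewise, the roots before and after a given root $\alpha$ are separated by a form vanishing on $\alpha$.
\item For any linear form $\theta$, the sets $\{\theta>0\}$ and $\{\theta\ge0\}$ of positive roots are initial segments of a convex order, which can be chosen to induce any convex order on $\{\theta=0\}$.
\end{itemize}

For an interval $K$ of a convex order, let $\Fn_K=\bigoplus_{\alpha\in K}\Fg_{-\alpha}$ and $U_K=U(\Fn_K)$. Let $A_K$ be the graded dual of $U_K$, a polynomial algebra. We omit $K$ when $K=\Delta_+$, and write $\Fn_\alpha,U_\alpha,A_\alpha$ when $K$ consists of the multiples of one root $\alpha$. We grade $U$ and $A$ by giving the Chevalley generator $F_i$ the weight $\alpha_i$. The Lie algebra $\Fn$ acts on $A$ by $(\xi f)(D)=-f(\xi D)$.

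The PBW theorem gives algebra isomorphisms $A=\bigotimes_\alpha A_\alpha$ and $A=A_S\otimes A_T$. Here $A_T$ consists of the functions vanishing on $\Fn_SU$, and $A_S$ of those vanishing on $U\Fn_T$. An induction on the weight in the first factor shows that
\begin{equation}\label{eq:slice}
\FA=A_S\otimes(\FA\cap A_T)\quad\text{for every $\Fn_S$-stable ideal $\FA\subset A$}.
\end{equation}
To a cut we also attach the Lie subalgebra
$\Fb_S=\Fh\oplus\Fn_S\oplus\bigoplus_{\alpha\in T}\Fg_\alpha$.

\subsection{Lusztig data.}\label{subsec:lusztig}

Write $\CB=\CB(\infty)$, with highest element $u_\infty$, and put $|b|=-\mathrm{wt}(b)$. The set $\CB$ labels the simple graded modules $L(b)$ over the Khovanov-Lauda-Rouquier algebras of $\Fg$, in such a way that $L(f_ib)$ is the head of the convolution $L(i)\circ L(b)$; see \cite{KL,LV}. The characters
\[
\chi_b(F_{i_1}\cdots F_{i_n})=\dim e(i_1,\dots,i_n)L(b)
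\]
form a basis of $A$. If this dimension is nonzero, we call $(i_1,\dots,i_n)$ a \emph{word} of $b$. The words of a convolution are the shuffles of words of the factors. The \emph{MV polytope} of $b$ is the convex hull of the weights of the prefixes of its words \cite{TW}.

Fix a convex order. An element $c$ with $|c|\in\BN\alpha$ is \emph{$\alpha$-semicuspidal} if the weight of each prefix of each of its words is a sum of roots $\succeq\alpha$, and the weight of each suffix is a sum of roots $\preceq\alpha$. Let $\CB[\alpha]$ be the set of these elements. (Our order is opposite to that of \cite{TW}.)

\begin{thm}[{\cite[Theorem~2.19 and Corollary~2.17]{TW}}]
If $b_\alpha\in\CB[\alpha]$ equals $u_\infty$ for almost all $\alpha$, then the convolution of the $L(b_\alpha)$ in increasing order has a simple head $L(b)$. Every $b\in\CB$ arises from exactly one such family. The number of elements of $\CB[\alpha]$ of a given weight is the dimension of the corresponding weight space of $A_\alpha$.
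\end{thm}

The family $(b_\alpha)$ is the \emph{Lusztig datum} of $b$. The vectors $|b_\alpha|$ are the successive edges of a path through the MV polytope. For a real root $\beta$, we identify $b_\beta$ with the integer $n$ such that $|b_\beta|=n\beta$. The \emph{support} of $b$ is the set of $\alpha$ with $|b_\alpha|\ne0$, and $b$ is \emph{real} (for $\prec$) if its support consists of real roots.

For a cut $(S,T)$, let $\CB[S]$ and $\CB[T]$ be the sets of elements supported in $S$ and in $T$. Splitting the Lusztig datum, we write $b=(b_S,b_T)\in\CB[S]\times\CB[T]$. Then $L(b)$ is the head of $L(b_S)\circ L(b_T)$. An element lies in $\CB[T]$ exactly when all its prefixes have weights in $\BN T$, and in $\CB[S]$ exactly when all its suffixes have weights in $\BN S$. So the splitting depends only on the cut, and not on the order. By considering shuffles we obtain
\begin{gather}
\text{every prefix of a word of $b$ has weight in } |b_S|-\BN S+\BN T,\label{eq:prefix}\\
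\chi_b(DD')=\chi_{b_S}(D)\,\chi_{b_T}(D')\quad\text{if $D\in U$ has weight $|b_S|$}.\label{eq:vertex}
\end{gather}

The algebra $A=\bigotimes A_\alpha$ is graded by \emph{multidegrees} $\bm=(m_\alpha)$ with $m_\alpha\in\BN\alpha$. Put $\bm_S=\sum_{\alpha\in S}m_\alpha$. We order multidegrees lexicographically, the first root at which they differ being decisive. Let $\ini(f)$ be the highest component of $f$, and let $\ini(\Fa)$ be the span of the $\ini(f)$, $f\in\Fa$. Put $\psi_b=\prod_\alpha\chi_{b_\alpha}$.

\begin{lem}\label{lem:tri}
{\rm(1)} The $\chi_d$, $d\in\CB[T]$, form a basis of $A_T$, and the $\chi_c$, $c\in\CB[\alpha]$, form a basis of $A_\alpha$. Hence the $\psi_b$ form a basis of $A$.

{\rm(2)} Each multidegree $\bm$ occurring in $\chi_b-\psi_b$ satisfies $\bm_S\in|b_S|-\BN S+\BN T$ for all cuts of $\prec$, and $\bm_S\ne|b_S|$ for at least one. In particular, $\ini(\chi_b)=\psi_b$.

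{\rm(3)} Let $\alpha$ be the least root of $T$, $c\in\CB[\alpha]$, and $d\in\CB[T\setminus\alpha]$. Then all terms of $\chi_{(c,d)}-\chi_c\chi_d$ have weight less than $|c|$ in the factor $A_\alpha$.
\end{lem}

\begin{proof}
No root of $S$ lies in $\BN T$, so $\chi_d$ vanishes on $\Fn_SU$ for $d\in\CB[T]$. The same argument on both sides gives $\chi_c\in A_\alpha$ for $c\in\CB[\alpha]$. Counting dimensions proves (1). Parts (2) and (3) follow from \eqref{eq:prefix} and \eqref{eq:vertex}.
\end{proof}

\subsection{Affine MV polytopes.}\label{subsec:affMV}

Let $\Fg$ be affine, with minimal imaginary root $\delta$. Then $W=W_\Phi\ltimes Q^\vee$ is the affine Weyl group of a reduced finite root system $\Phi$ with coroot lattice $Q^\vee$. After rescaling each real root by a positive number, which does not affect convex orders, the real roots become $\phi+n\delta$ with $\phi\in\Phi$ and $n\in\BZ$. For $\nu\in Q^\vee$ we have
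\[
t_\nu(\phi+n\delta)=\phi+(n-\langle\nu,\phi\rangle)\delta,\qquad
\ell(t_\nu)=\tfrac12\sum_{\phi\in\Phi}|\langle\nu,\phi\rangle|.
\]
The real roots preceding $\delta$ in a convex order are the positive roots $\phi+n\delta$ with $\phi$ in a certain positive system $C\subset\Phi$, the \emph{chamber} of the order. Let $\phi_j$ be the simple roots of $C$. The positive roots in the span of $\phi_j$ and $\delta$ form a positive system $K_j$ of affine type and rank two. Let $\gamma_j\prec\delta\prec\gamma_j'$ be its simple roots. Then $t_{\phi_j^\vee}=s_{\gamma_j'}s_{\gamma_j}$.

The set $\CB[\delta]$ depends only on $C$. Its elements $b(C,\bla)$ are labeled by tuples $\bla=(\lambda^{(j)})_j$ of partitions, which are the decorations of the MV polytope. We need only the following property of this labeling. It is a case of the description of $2$-faces in \cite[Theorem~B]{TW} and \cite{BDKT}; see also condition (I) in \cite[\S3.3]{MT}.

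\begin{thm}\label{thm:trap}
Suppose that $\lambda^{(j)}\ne\emptyset$. Let $\prec$ have chamber $C$ and contain $K_j$ as an interval, and let $\prec'$ be obtained by reversing this interval. Its chamber $C'$ has the simple roots $s_{\phi_j}\phi_k$. In the Lusztig datum of $b(C,\bla)$ for $\prec'$, the real roots of the support are $\gamma_j'$ and $\gamma_j$, and the entry at $\delta$ is $b(C',\bla')$, where $\bla'$ is obtained by deleting the largest part of $\lambda^{(j)}$.
\end{thm}

\section{MV polytopes lying in a Demazure crystal.}

\subsection{Demazure crystals.}

Let $x=s_{i_1}\cdots s_{i_l}$ be a reduced expression. The Demazure crystal $\CB_x=\CB_x(\infty)$ consists of the elements $f_{i_1}^{a_1}\cdots f_{i_l}^{a_l}u_\infty$. Let $U_{\le x}$ be the span of the monomials $F_{i_1}^{a_1}\cdots F_{i_l}^{a_l}$. For dominant $\Lambda$, the Demazure module $V_x(\Lambda)$ equals $U_{\le x}v_\Lambda$, and its crystal is $\CB(\Lambda)\cap\CB_x$ under the standard embedding $\CB(\Lambda)\subset\CB$ \cite[\S3.2]{Kas1}. So all our criteria apply to $\CB_x(\Lambda)$ as well. For each $b$ there is an element $\iota(b)\in W$ such that $b\in\CB_x$ if and only if $x\ge\iota(b)$ \cite[\S9.1]{Kas2}.

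Let $J_x\subset A$ be the ideal of functions vanishing on $U_{\le x}$.

\begin{lem}\label{lem:J}
The ideal $J_x$ is spanned by the $\chi_b$ with $b\notin\CB_x$.
\end{lem}

\begin{proof}
Suppose that $b$ has a word $i_1^{a_1}\cdots i_l^{a_l}$, and put $b'=e_{i_1}^{\max}b$. This word is a shuffle of a power of $i_1$ with a word of $b'$, and no word of $b'$ begins with $i_1$. So $b'$ has a word $i_2^{a_2'}\cdots i_l^{a_l'}$, and $b\in\CB_x$ by induction. Conversely, for $b\in\CB_x$, the lexicographically largest $(a_1,\dots,a_l)$ giving a word of $b$ is the string datum of $b$. Hence these $\chi_b$ are linearly independent on $U_{\le x}$.
\end{proof}

The Kashiwara involution reverses words. It therefore maps $\CB_x$ onto $\CB_{x^{-1}}$, and reverses convex orders and Lusztig data. So each statement below has a \emph{mirror image}.

\subsection{Conditions for an MV polytope to lie in a Demazure crystal.}\label{subsec:main}

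Fix a convex order $\prec$.

\begin{dfn}
Suppose that a map $\Theta_c:W\to W\sqcup\{0\}$ is given for each imaginary root $\alpha$ and each $c\in\CB[\alpha]\setminus\{u_\infty\}$. The \emph{sweep} of $x\in W$ along $b\in\CB$ starts with $y=x$ and visits the roots in increasing order.
\begin{itemize}
\item At a real root $\beta$ with $b_\beta>0$ or $\beta\in\Inv(y)$, replace $y$ by $s_\beta y$.
\item At an imaginary root $\alpha$ in the support of $b$, replace $y$ by $\Theta_{b_\alpha}(y)$, and stop if this is $0$.
\end{itemize}
The sweep \emph{succeeds} if it ends with $y=e$.
\end{dfn}

The next step is always well defined, because the support and $\Inv(y)$ are finite. A step outside the support shortens $y$, so there are finitely many steps. Our first main result is the following.

\begin{thm}\label{thm:main}
Let $\Fg$ be symmetrizable and let $\prec$ be any convex order. There are maps $\Theta_c$, depending only on $c\in\CB[\alpha]$ and on the set of roots preceding $\alpha$, with the following property. For all $b\in\CB$ and $x\in W$, we have $b\in\CB_x$ if and only if the sweep of $x$ along $b$ succeeds.
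\end{thm}

In particular, a real edge matters only through whether it is zero. For real $b$ the maps $\Theta_c$ play no role, and the criterion has a closed form.

\begin{thm}\label{thm:real}
Let $b$ be real. Then $b\in\CB_x$ if and only if $x=s_{\beta_1}\cdots s_{\beta_q}$ for some real roots $\beta_1\prec\dots\prec\beta_q$ which include the support of $b$. One may require $q=\ell(x)$.
\end{thm}

\begin{rem}
In finite type, $\prec$ comes from a reduced word for $w_0$. Deleting the letters which correspond to $\beta_1,\dots,\beta_q$ leaves a word for $s_{\beta_1}\cdots s_{\beta_q}w_0$. Thus Theorem~\ref{thm:real} contains \cite[Theorem~3.2.1 and Corollary~3.2.2]{NS}.
\end{rem}

Our second main result makes the criterion explicit for all elements in affine type.

\begin{thm}\label{thm:aff}
Let $\Fg$ be affine and let $\prec$ be any convex order, with chamber $C$. Let $b\in\CB$ with $b_\delta=b(C,\bla)$. Let $r_j$ be the number of parts of $\lambda^{(j)}$, and put $\nu_{\bla}=\sum_jr_j\phi_j^\vee$. The following are equivalent.

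{\rm(1)} $b\in\CB_x$.

{\rm(2)} The sweep of $x$ along $b$ succeeds when the step at $\delta$ is $y\mapsto t_{-\nu_{\bla}}y$.

{\rm(3)} There are real roots $\beta_1\prec\dots\prec\beta_k\prec\delta\prec\beta_{k+1}\prec\dots\prec\beta_q$, which include the real roots in the support of $b$, such that
\[
x=s_{\beta_1}\cdots s_{\beta_k}\,t_{\nu_{\bla}}\,s_{\beta_{k+1}}\cdots s_{\beta_q}.
\]
In {\rm(3)} one may require $q=\ell(x)-2\sum_jr_j$.
\end{thm}

\begin{ex}
Take type $A_1^{(1)}$ with $\alpha_1\prec\delta\prec\alpha_0$. If $b$ is supported on $\delta$ and its partition has $r$ parts, then $\iota(b)=(s_0s_1)^r$. The partitions $(2,2)$ and $(2,1,1)$ give the same polytope \cite[Introduction]{TW}, but different values of $\iota$. So no criterion can ignore the decorations.
\end{ex}

\subsection{Links.}\label{subsec:link}

Let $\rho$ be a weight taking the value $1$ on each simple coroot. Let $R_n$ be the graded dual of $V(n\rho)$. The Cartan product makes $R=\bigoplus_{n\ge0}R_n$ a commutative algebra generated by $R_1$, on which $\Fg$ acts integrably by derivations. A vector of weight $n\rho-\nu$ in $V(n\rho)$, or a linear form on that weight space, has \emph{depth} $\nu$. Let $\eta_y\in R_1$ be dual to the extremal vector $v_{y\rho}$.

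Define $\pi:R\to A$ by $\pi(f)(D)=f(Dv_{n\rho})$ for $f\in R_n$. This map is injective on each $R_n$, and identifies $A$ with the degree zero part of $R[\eta_e^{-1}]$. So the action of $\Fn$ on $A$ extends to an action of $\Fg$ by derivations. For a $\Fb_S$-stable ideal $\FA\subset A$, put
\[
M_n(\FA)=\bigl(R_n\cap\pi^{-1}(\FA)\bigr)^\perp .
\]
This is a $\Fb_S$-submodule of $V(n\rho)$.

For a cut $(S,T)$, an element $x\in W$ and $c\in\CB[S]$, define the \emph{link}
\[
\CL^S(x,c)=\{d\in\CB[T]\mid(c,d)\in\CB_x\}.
\]
Let $\Fa^S(x,c)\subset A_T$ be the span of the $\chi_d$ with $d\in\CB[T]\setminus\CL^S(x,c)$, and put $\FA^S(x,c)=A_S\otimes\Fa^S(x,c)$.

\begin{lem}\label{lem:stable}
The space $\FA^S(x,c)$ is a $\Fb_S$-stable ideal of $A$ containing $J_x\cap A_T$. Consequently, $M_n(\FA^S(x,c))\subset U_SV_x(n\rho)$.
\end{lem}

\begin{proof}
For $S=\emptyset$ this is Lemma~\ref{lem:J}. Starting from there, we reach any cut by finitely many steps of two kinds. Assume the lemma for $\FA=\FA^S(x,c)=A_S\otimes\Fa$, and let $(S',T')$ be a cut with $S'\supset S$.

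First keep $c$ unchanged. Then $\Fa^{S'}(x,c)=\Fa\cap A_{T'}$, so \eqref{eq:slice} gives
\begin{equation}\label{eq:project}
\FA^{S'}(x,c)=\{f\in A\mid U_{S'}f\subset\FA\}.
\end{equation}
This ideal is $\Fb_{S'}$-stable, because $U(\Fb_{S'})=U(\Fb_S\cap\Fb_{S'})U_{S'}$.

Next let $S'=S\cup\alpha$, where $\alpha$ is the least root of $T$, and replace $c$ by $(c,c')$ with $c'\in\CB[\alpha]$. Put $\Fa_{c'}=\Fa^{S'}(x,(c,c'))$. By Lemma~\ref{lem:tri}\,(3), the ideal of leading terms of $\Fa\subset A_\alpha\otimes A_{T'}$, for the weight in $A_\alpha$, is
\begin{equation}\label{eq:lead}
\bigoplus_{c'\in\CB[\alpha]}\chi_{c'}\otimes\Fa_{c'}.
\end{equation}
So each $\Fa_{c'}$ is an ideal containing $\Fa\cap A_{T'}$. The ideal $A_{S'}\otimes\Fa_{c'}$ is stable under $\Fh$ and $\Fn_\alpha$. It remains to treat
$\Fu=\Fn_S\oplus\bigoplus_{\gamma\in T'}\Fg_\gamma$.

Let $N_K$ denote the pro-unipotent group with coordinate ring $A_K$. By convexity, $\Fn_\alpha$ normalizes both $\Fu$ and $\Fn_S$. Let $\mathfrak I\subset A_\alpha\otimes A$ be the $A_\alpha$-span of the functions $(g,n)\mapsto f(gn)$ on $N_\alpha\times N$, for $f\in\FA$. It is an ideal. It is stable under $1\otimes\Fu$, since $\xi g^{-1}f=g^{-1}(\mathrm{Ad}_g\xi)f$ and only finitely many components of $\mathrm{Ad}_g\xi$ act nontrivially on $f$.

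For $f\in\Fa$ and $n=n_Sn_\alpha n_{T'}$ we have $f(gn)=f(gn_\alpha n_{T'})$. So $\mathfrak I$ is obtained from the ideal generated by the functions $f(gn_{T'})$, $f\in\Fa$, through the substitution $g\mapsto gn_\alpha$. This substitution does not change leading terms in $g$. Hence the ideal of leading terms of $\mathfrak I$ is $\bigoplus_{c'}\chi_{c'}\otimes(A_{S'}\otimes\Fa_{c'})$. It is stable under $1\otimes\Fu$, and therefore so is each summand.
\end{proof}

\begin{lem}\label{lem:rad}
Let $(S,T)$ be a cut of $\prec$, and let $\Fa=\sum_c\Fa^S(x,c)$, where $c$ runs over any subset of $\CB[S]$. Then $\ini(\Fa)$ and $\Fa$ are radical ideals of $A_T$.
\end{lem}

\begin{proof}
It suffices to treat $\ini(\Fa)$, and we may work over $\BQ$. Let $g\in A_T$ be homogeneous for the multidegree, with $g^n\in\ini(\Fa)$. We may assume that the subset is finite, say $\{c_1,\dots,c_r\}$. Choose $H$ at least the height of $n\cdot\mathrm{wt}(g)+|c_k|$ for all $k$. Let $\alpha^1\prec\dots\prec\alpha^m$ be the roots of height at most $H$. For each $j$, choose an integral form $\theta_j$ which is positive on $\alpha^1,\dots,\alpha^j$ and negative on the others. For $f\in A$ of any weight, define
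\[
\ord(f)=\max\Bigl\{\sum_j\theta_j(\mu_1+\dots+\mu_j)\Bigm| f\bigl(U(\mu_1)\cdots U(\mu_m)\bigr)\ne0\Bigr\},
\]
where $U(\mu)$ is the weight space of $U$. Then $\ord(ff')\le\ord(f)+\ord(f')$. Write $A_{<a}$ for the space of functions of order less than $a$.

In heights at most $H$, \eqref{eq:prefix} and Lemma~\ref{lem:tri}\,(2) show two things. The order of $f$ is the maximum of $\sum_j\theta_j(\bm_{\preceq\alpha^j})$ over the multidegrees $\bm$ of $f$. Also, $\chi_b-\psi_b$ has smaller order than $\psi_b$.

Put $a=\ord(g)$ and $a_k=\ord(\psi_{c_k})$. Since $\psi_{(c,d)}=\psi_c\psi_d$, we have $\ini(\Fa^S(x,c))=\{h\in A_T\mid\psi_ch\in\ini(J_x)\}$. It follows that $g\in\ini(\Fa)$ if and only if the following linear system in $h_0,\dots,h_r\in A$ is solvable:
\begin{equation}\label{eq:system}
g=\sum_{k=0}^rh_k,\quad h_0\in A_{<a},\quad
\ord(h_k)\le a,\quad \psi_{c_k}h_k\in J_x+A_{<a+a_k}\quad(k\ge1).
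\end{equation}
(For the ``if'' part, take the components with the multidegree of $g$.) In the same way, the system for $(g^n,na)$ is solvable. Multiplying a solution by $g^{p-n}$ solves the system for $(g^p,pa)$. For almost all primes $p$ this solution can be reduced modulo $p$. In characteristic $p$ we define $J_x$ and $\ord$ by vanishing on monomials in divided powers.

For large $p$, Lusztig's Frobenius splitting is an algebra endomorphism of $U_\BZ\otimes\mathbb F_p$ sending $F_i^{(k)}$ to $F_i^{(pk)}$ \cite[Theorem~35.1.8 and 35.5.2]{Lu}. Let $\sigma$ be its transpose. Evaluating on monomials in divided powers gives
\[
\sigma(f^pf')=f\,\sigma(f'),\qquad\sigma(J_x)\subset J_x,\qquad
\ord\sigma(f)\le\ord(f)/p .
\]
Let $(h_k)$ solve the system for $(g^p,pa)$ modulo $p$. Since $\psi_{c_k}\sigma(h_k)=\sigma(\psi_{c_k}^{p-1}\cdot\psi_{c_k}h_k)$, the functions $\sigma(h_k)$ solve \eqref{eq:system} modulo $p$. The system \eqref{eq:system} lives in fixed finite-dimensional weight spaces and is solvable modulo almost all primes. So it is solvable over $\BQ$.
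\end{proof}

\subsection{Real edges and the proof of Theorem~\ref{thm:real}.}\label{subsec:real}

For a cut $(S,T)$ and $y\in W$, define the \emph{twisted Demazure modules}
\[
V_y^S(n)=U(\Fb_S)v_{ny\rho}\subset V(n\rho),
\]
and put $\Fq_y^S=\bigoplus_nV_y^S(n)^\perp$ and $\Fp_y^S=\pi(\Fq_y^S)$. The ideal $\Fq_y^S\subset R$ is prime, since its homogeneous elements are those killed by an algebra map from $R$ to the domain $U(\Fb_S)^*$. The ideal $\Fp_y^S\subset A$ is $\Fb_S$-stable. It is proper exactly when $v_\rho\in V_y^S(1)$, and in that case it is prime and $M_n(\Fp_y^S)=V_y^S(n)$.

We say that $(x,c)$ has \emph{state} $y$ at $S$ if $\FA^S(x,c)=\Fp_y^S$. The link is then
\[
\CB_y[T]:=\{d\in\CB[T]\mid\chi_d\notin\Fp_y^S\}.
\]
We record three facts.
\begin{itemize}
\item A nonempty link has at most one state. Indeed, $V_y^S(1)=V_{y'}^S(1)$ implies that $\pm(y\rho-y'\rho)$ both lie in $\BN S-\BN T$, so $y=y'$.
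\item At $S=\emptyset$, the pair $(x,u_\infty)$ has state $x$.
\item At $S=\Delta_+$, the ideal $\Fp_y^S$ is proper only for $y=e$. So if $(x,b)$ has state $y$ there, then $b\in\CB_x$ if and only if $y=e$.
\end{itemize}

\begin{prop}\label{prop:real}
Let $S\subset S'$ be initial segments of $\prec$, and let $(x,c)$ have state $y$ at $S$.

{\rm(1)} We have $\CB_y[T']\subset\CB_y[T]$. If $S'\setminus S$ does not meet $\Inv(y)$, then $(x,c)$ has state $y$ at $S'$.

{\rm(2)} Let $S'=S\cup\beta$ with $\beta$ real, and let $n\ge0$. Then $(n,d)\in\CB_y[T]$ for all $d\in\CB_{s_\beta y}[T']$. If $n>0$ or $\beta\in\Inv(y)$, then $(x,(c,n))$ has state $s_\beta y$ at $S'$.
\end{prop}

\begin{proof}
(1) Put $K=S'\setminus S$ and $\mathfrak c=\Fb_S\cap\Fb_{S'}$. Then $V_y^{S'}(n)=U_KU(\mathfrak c)v_{ny\rho}\subset U_KV_y^S(n)$. If $K$ does not meet $\Inv(y)$, then $\Fg_\alpha v_{ny\rho}=0$ for $\alpha\in K$, and equality holds. If $f\in R_n$ and $\pi(f)\in A_{T'}$, then $f$ vanishes on $\Fn_KV(n\rho)$. Hence $\Fp_y^S\cap A_{T'}\subset\Fp_y^{S'}\cap A_{T'}$, with equality in the stated case. Now use \eqref{eq:slice}.

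(2) Let $E\in\Fg_\beta$ and $F\in\Fg_{-\beta}$ generate a copy of $\mathfrak{sl}_2$. By convexity it normalizes $\Fu=\Fn_S\oplus\bigoplus_{\gamma\in T'}\Fg_\gamma$. So a lift $\dot s_\beta$ exchanges $\Fb_S$ and $\Fb_{S'}$, and maps $\Fq_{s_\beta y}^{S'}$ onto $\Fq_y^S$. Write $A_T=A_{T'}[z]$, where $F$ acts as $-\partial_z$. Put $\Fa=\Fa^S(x,c)$. By \eqref{eq:lead}, the ideal $\Fa_n=\Fa^{S'}(x,(c,n))$ consists of the coefficients of $z^n$ in the elements of $\Fa$ of degree at most $n$. Lemma~\ref{lem:rad} gives $\Fa_0\subset\Fa_1=\Fa_2=\cdots$. We claim that
\begin{equation}\label{eq:claim}
\Fa_1=\Fp_{s_\beta y}^{S'}\cap A_{T'} .
\end{equation}

Take a weight vector of $\Fa$ of degree $n$ in $z$, and lift it to $g\in\Fq_y^S\cap R_k$. Up to a scalar, $h=F^ng$ lifts its leading coefficient, and $Fh=0$. Let $m+1$ be the dimension of the $\mathfrak{sl}_2$-module generated by $h$; then $m\ge n$. Decompose $g$ into isotypic components. The operator $E^{m-n}$ kills all of them except the one of dimension $m+1$. Hence $\dot s_\beta h$, $E^mh$ and $E^{m-n}g$ are proportional and nonzero. Since $\Fq_y^S$ is $E$-stable, we get $\dot s_\beta h\in\Fq_y^S$, that is, $h\in\Fq_{s_\beta y}^{S'}$.

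Conversely, let $h\in\Fq_{s_\beta y}^{S'}\cap R_k$ be a weight vector with $\pi(h)\in A_{T'}$. Then $Fh=0$, and $E^mh\in\Fq_y^S$ with $m$ as before. The restriction of $\pi(E^mh)$ to $U_T$ lies in $\Fa$. It has degree $m$ in $z$, and its leading coefficient is a nonzero multiple of $\pi(h)$. So $\pi(h)\in\Fa_m\subset\Fa_1$. This proves \eqref{eq:claim}.

It remains to show that $\Fa_0=\Fa_1$ if $\beta\in\Inv(y)$. In this case $Fv_{ky\rho}=0$, so $V_y^S(k)=U(\Fu)U(\mathfrak{sl}_2)v_{ky\rho}$ is $F$-stable. Therefore $\Fa$ is stable under $\partial_z$, and $\Fa_0=\Fa_1$.
\end{proof}

Thus, across any interval in which the datum is real, the state evolves according to the sweep.

\begin{lem}\label{lem:all}
At any cut, every $y\in W$ is the state of some pair $(x,c)$.
\end{lem}

\begin{proof}
Run through $S$ in decreasing order, starting with $y$, and replace $y$ by $s_\beta y$ whenever $\beta\in\Inv(y)$. Let $x$ be the result, and let $c$ have the entry $1$ at the roots used and trivial entries elsewhere. The sweep of $x$ along $c$ retraces these steps.
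\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
If $b\in\CB_x$, then the sweep succeeds by Proposition~\ref{prop:real}, and its steps give a factorization of $x$. Conversely, suppose that a factorization is given. By Lemma~\ref{lem:all}, the inclusions in Proposition~\ref{prop:real} hold for every $y$. Apply them from the last root to the first, starting with $u_\infty\in\CB_e[\emptyset]$. They give $b\in\CB_x$.

It remains to count the steps of a successful sweep. Let $\epsilon_S$ be $1$ on $T\cup-S$ and $-1$ on $S\cup-T$, and put $\ell_S(y)=\sum_{\gamma\in\Inv(y)}\epsilon_S(\gamma)$. Since $\epsilon_S$ is odd,
\begin{equation}\label{eq:cocycle}
\ell_S(y'y)=\ell_S(y')+\sum_{\gamma\in\Inv(y)}\epsilon_S(y'\gamma).
\end{equation}
For $S'=S\cup\beta$ we have $\epsilon_{S'}\circ s_\beta=\epsilon_S$. The involution $\gamma\mapsto-s_\beta\gamma$ of $\Inv(s_\beta)$ reverses $\epsilon_{S'}$ except at $\beta$, so $\ell_{S'}(s_\beta)=-1$. Hence $\ell_{S'}(s_\beta y)=\ell_S(y)-1$. Between steps, $\ell_S(y)$ is constant. It starts at $\ell(x)$ and ends at $0$, so there are $\ell(x)$ steps.
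\end{proof}

\section{Imaginary edges.}\label{sec:imag}

The aim of this section is to show that every nonempty link has a state, whatever imaginary edges have been passed.

\subsection{Invariant prime ideals.}

\begin{prop}\label{prop:prime}
Let $\theta:Q\to\BZ$ be linear and $S=\{\theta\ge0\}$. Let $\mathfrak P\subset A$ be a $\Fb_S$-stable prime ideal such that $\theta$ is bounded below on the depths of $M_1(\mathfrak P)$. Then $\mathfrak P=\Fp_u^S$ for some $u\in W$.
\end{prop}

\begin{proof}
Order the group $Q$ lexicographically: first by $\theta$, then by height, and then by coordinates. The subalgebra $\Fb_S$ is the sum of $\Fh$ and the $\Fg_{-\alpha}$ for the roots $\alpha$ which are positive in this order. Let $\Fq\subset R$ be the homogeneous prime corresponding to $\mathfrak P$. Since $\theta$ is integral and bounded below, there is a least depth $\nu$ in $(R/\Fq)_1$. As $R$ is generated by $R_1$, all depths in $(R/\Fq)_n$ are at least $n\nu$.

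The components of depth $n\nu$ in degree $n$ form a finitely generated domain, which is a quotient of $R/\Fq$. A point of its projective spectrum gives a nonzero vector $v\in V(\rho)$ of depth $\nu$ with $v^{\otimes n}\in M_n(\mathfrak P)$ for all $n$. In particular, $v\otimes v\in V(2\rho)$. The quadratic relations given by the Casimir operator \cite{PK} then show that the weight $\mu$ of $v$ satisfies $(\mu,\mu)=(\rho,\rho)$. So $\mu=u\rho$ for some $u\in W$ \cite[Proposition~11.4]{Kac}, and $\eta_u\notin\Fq$.

The degree zero part of $R[\eta_u^{-1}]$ is the graded dual of $U(\dot u\Fn)$. Write $\dot u\Fn=\mathfrak m_+\oplus\mathfrak m_-$, where $\mathfrak m_+=\dot u\Fn\cap\Fb_S$ and $\mathfrak m_-$ is the sum of the other root spaces. The dual factors accordingly as $A_+\otimes A_-$. In this ring, $\Fq$ defines a proper $\mathfrak m_+$-stable ideal. As in \eqref{eq:slice}, this ideal is generated by its intersection with $A_-$. A nonconstant weight vector of $A_-$ has the form $f/\eta_u^n$, with $f$ of depth less than $n\nu$, and so belongs to the ideal. The ideal is therefore generated by the augmentation ideal of $A_-$.

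The same argument applies to the prime $\Fq_u^S$, whose least depth is also $\nu$. Neither prime contains $\eta_u$, so they are equal.
\end{proof}

\subsection{Rational cuts.}

\begin{lem}\label{lem:rational}
Let $\theta$ be a rational linear form and $S=\{\theta>0\}$. Every nonempty link at $S$ has a state.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:real}, it suffices to show that the link of $c$ equals the link of a real element. We prove the mirror image of this assertion. So let $S=\{\theta\ge0\}$ with $\theta$ integral, fix a convex order with the cut $(S,T)$, and let $d\in\CB[T]$. Assume that
\[
\mathcal C=\{c\in\CB[S]\mid(c,d)\in\CB_x\}
\]
is nonempty. We must find a real element $\tilde d\in\CB[T]$ which gives the same set.

By Lemmas~\ref{lem:stable} and \ref{lem:rad}, the ideal $\FA=\sum_{c\in\mathcal C}\FA^S(x,c)$ is radical and $\Fb_S$-stable. It does not contain $\chi_d$. Choose a minimal prime $\mathfrak P$ over $\FA$ with $\chi_d\notin\mathfrak P$. In characteristic zero, such a prime is stable under every derivation preserving $\FA$. Also $M_1(\mathfrak P)\subset U_SV_x(\rho)$, and $V_x(\rho)$ is finite-dimensional. So $\mathfrak P=\Fp_u^S$ for some $u$, by Proposition~\ref{prop:prime}.

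Since $\Fp_u^S$ is proper, the sweep of $u$ through $T$ along the trivial datum ends at $e$, by Lemma~\ref{lem:all} and Proposition~\ref{prop:real}. Let $\beta_1\prec\dots\prec\beta_k$ be its steps. The function $\eta_u$ is killed by $\Fg_{-\alpha}$ unless $\alpha\in\Inv(u)$. For $\beta\in\Inv(u)$, the highest power of a generator of $\Fg_{-\beta}$ not killing $\eta_u$ sends it to a multiple of $\eta_{s_\beta u}$. Applying this repeatedly, we see that the restriction of $\pi(\eta_u)$ to $U_T$ has leading term proportional to $\psi_{\tilde d}$, for an element $\tilde d$ with support $\{\beta_1,\dots,\beta_k\}$.

The sweep of $u$ along $\tilde d$ has the same steps, so $\chi_{\tilde d}\notin\Fp_u^S$. Hence $(c,\tilde d)\in\CB_x$ for all $c\in\mathcal C$.

Conversely, let $(c,\tilde d)\in\CB_x$. Then $\psi_{\tilde d}\notin\ini(\Fa^S(x,c))$, so $\pi(\eta_u)\notin\FA^S(x,c)$. This ideal is radical, so $v_{nu\rho}\in M_n(\FA^S(x,c))$ for all $n$. By $\Fb_S$-stability, $\FA^S(x,c)\subset\Fp_u^S$. Thus $\chi_d\notin\FA^S(x,c)$, that is, $c\in\mathcal C$.
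\end{proof}

\subsection{Arbitrary cuts and the proof of Theorem~\ref{thm:main}.}

\begin{prop}\label{prop:state}
At any cut, every nonempty link has a state.
\end{prop}

\begin{proof}
Let $\CL^S(x,c)\ne\emptyset$. Then $\Fa^S(x,c)$ is a proper ideal, so $c\in\CB_x$. Let $\Omega$ be the open cone of real linear forms which are positive on the weights of all nonempty suffixes of words of $c$. For rational $\theta\in\Omega$, put $S_\theta=\{\theta>0\}$. Then $c\in\CB[S_\theta]$, and $(x,c)$ has a state $u_\theta$ at $S_\theta$ by Lemma~\ref{lem:rational}.

\emph{Step 1: only finitely many elements $u_\theta$ occur.}
Put $M^\theta=V_{u_\theta}^{S_\theta}(1)$, $\nu_\theta=\rho-u_\theta\rho$, and $h(\theta)=\theta(\nu_\theta)$. Then $h(\theta)$ is the minimum of $\theta$ on the depths of $M^\theta$. Let $X_0$ be the finite set of depths of $V_x(\rho)$. By Lemma~\ref{lem:stable}, $h(\theta)\ge\min_{X_0}\theta$.

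Suppose that $\theta,\theta'\in\Omega$ are rational and $\theta\ge\theta'$ on $\Delta_+$. Then \eqref{eq:project} gives $M^\theta=U_{S_\theta}M^{\theta'}$. So $\nu_\theta$ is a depth of $M^{\theta'}$, and $h(\theta)$ is the minimum of $\theta$ on the depths of $M^{\theta'}$. For suitable $\theta'$, the forms $\theta\ge\theta'$ fill a neighborhood of any given point of $\Omega$. Thus $h$ is locally an infimum of linear functions, and it extends to a concave function on $\Omega$.

For rational $\theta_0\in\Omega$, the linear function $\theta\mapsto\theta(\nu_{\theta_0})$ is at least $h$ near $\theta_0$, with equality at $\theta_0$. By concavity,
\begin{equation}\label{eq:concave}
\theta(\nu_{\theta_0})\ge h(\theta)\ge\min_{X_0}\theta\qquad(\theta\in\Omega).
\end{equation}
The closure of $\Omega$ is generated by finitely many integral forms $\theta_1,\dots,\theta_s$. They embed the set $X$ of all $\nu_\theta$ into $\BZ^s$, and the image is bounded below by \eqref{eq:concave}. Also by \eqref{eq:concave}, each $\nu_\theta$ minimizes $\theta$ on $X$. Since $\theta$ is a combination of $\theta_1,\dots,\theta_s$ with positive coefficients, $\nu_\theta$ is minimal in $X$ for the product order. So $X$ is an antichain, and it is finite by Dickson's lemma.

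\emph{Step 2: passage to the limit.}
For each $k$, choose a rational form $\theta^k$ defining the cut $(S,T)$ on roots of height at most $k$. Then $\theta^k\in\Omega$ for large $k$. By Step~1, we may assume that $u_{\theta^k}=u$ is constant. Each weight space of $\Fa^S(x,c)$ depends only on the cut in bounded height. The same holds for $\Fp_u^S\cap A_T$, because $V_u^S(n)=U(\Fb_S\cap\dot u\Fn)v_{nu\rho}$, and each weight space of this module involves only finitely many roots. Letting $k\to\infty$, we get $\Fa^S(x,c)=\Fp_u^S\cap A_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be imaginary, let $S$ be the set of roots preceding it, and put $S'=S\cup\alpha$. For $c\in\CB[\alpha]$ and $y\in W$, consider the set
\begin{equation}\label{eq:transfer}
\{d\in\CB[T']\mid(c,d)\in\CB_y[T]\}.
\end{equation}
It is the link of $(x,(c_0,c))$ for every pair $(x,c_0)$ with state $y$ at $S$, and such a pair exists by Lemma~\ref{lem:all}. If the set is empty, put $\Theta_c(y)=0$. Otherwise let $\Theta_c(y)$ be its state, which exists by Proposition~\ref{prop:state} and is unique. This definition involves only $c$, $y$ and $S$.

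Together with Proposition~\ref{prop:real}, this shows that the sweep of $x$ along $b$ computes the state of $(x,b_S)$ at each cut, unless it stops at an empty link. In that case $b\notin\CB_x$. Otherwise it reaches $S=\Delta_+$, where $b\in\CB_x$ if and only if the state is $e$.
\end{proof}

\section{The imaginary edge in affine type.}\label{sec:aff}

From now on, $\Fg$ is affine.

\subsection{The imaginary step is a translation.}

Fix a chamber $C$. Let $S$ be the set of roots preceding $\delta$, and put $S'=S\cup\delta$.

\begin{prop}\label{prop:transl}
For each $c\in\CB[\delta]$ there is $\nu(c)\in Q^\vee$ such that, for all $y\in W$, the set \eqref{eq:transfer} equals $\CB_{t_{-\nu(c)}y}[T']$. We may take $\nu(u_\infty)=0$.
\end{prop}

\begin{proof}
The case $c=u_\infty$ is Proposition~\ref{prop:real}\,(1). The assertion depends only on $C$, so we may choose the order. Let $\xi\in Q^\vee$ be regular and dominant for $C$. Repeating reduced words for $t_{-\xi}$ and $t_\xi$ gives infinite reduced words $(i_k)$ and $(j_l)$. Put $w_k=s_{i_1}\cdots s_{i_k}$, $v_l=s_{j_1}\cdots s_{j_l}$, $\beta_k=w_{k-1}\alpha_{i_k}$, and $\beta'_l=v_{l-1}\alpha_{j_l}$. Then
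\[
\beta_1\prec\beta_2\prec\dots\prec\delta\prec\dots\prec\beta'_2\prec\beta'_1
\]
is a convex order with chamber $C$. Let $b_{k,l}$ have the entry $c$ at $\delta$, the entry $1$ at $\beta_1,\dots,\beta_k$ and $\beta'_1,\dots,\beta'_l$, and $0$ elsewhere. Put $x_{k,l}=\iota(b_{k,l})$.

\emph{Step 1: $\ell(x_{k,l})\ge k+l$.}
By Theorem~\ref{thm:main}, we stay in $\CB_{x_{k,l}}$ if we replace the entries $1$ by arbitrary positive integers. So the number of elements of $\CB_{x_{k,l}}$ of height at most $H$ grows at least like $H^{k+l}$. By the definition of Demazure crystals, it is at most $(H+1)^{\ell(x_{k,l})}$.

\emph{Step 2: $x_{k,l}=w_k^{-1}t_\nu v_l$ for some $\nu$ and all large $k,l$.}
Put $s=s_{i_{k+1}}$. Just after $\beta_{k+1}$, the sweep of $x$ along $b_{k,l}$ has the value $w_{k+1}\max(x,sx)$. So does the sweep of $\max(x,sx)$ along $b_{k+1,l}$. Therefore
\[
x_{k,l}=\min(x_{k+1,l},\,s\,x_{k+1,l}),
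\]
and the mirror image gives $x_{k,l}=\min(x_{k,l+1},\,x_{k,l+1}s_{j_{l+1}})$. So the nonnegative integer $\ell(x_{k,l})-k-l$ weakly decreases in $k$ and $l$, and is eventually constant. From then on, each increase of $k$ or $l$ multiplies $x_{k,l}$ by the next simple reflection. Thus $x_{k,l}=w_k^{-1}zv_l$ for a fixed $z=t_\nu\bar z$ with $\bar z\in W_\Phi$.

Taking $w_k^{-1}=v_l=t_{n\xi}$ in Step~1 gives $2n\,\ell(t_\xi)\le n\,\ell(t_{\xi+\bar z\xi})+\ell(z)$ for large $n$. Since $\ell(t_{\xi+\bar z\xi})<2\ell(t_\xi)$ for $\bar z\ne e$, we conclude that $z=t_\nu$.

\emph{Step 3: comparison with a real element.}
Fix $y\in W$ and $d\in\CB[T']$. Take $l$ large, so that $d$ is supported on $\beta'_1,\dots,\beta'_l$. Then take $n$ large, and let $w_k=t_{-n\xi}$. Let $b$ have the entry $1$ on $\Inv(w_k)$, the entry $c$ at $\delta$, and the entries of $d$ after $\delta$.

Now reorder $S$ by repeating a reduced word for $w'=t_{-n\xi-\nu}$. For this new order, let $b'$ have the entry $1$ on $\Inv(w')$, the trivial entry at $\delta$, and the entries of $d$ after $\delta$. Put $x=t_{n\xi}y$. As $n$ is large, the sweeps of $x$ along $b$ and $b'$ reach $\delta$ with the values $y$ and $t_{-\nu}y$. So we must show that $b\in\CB_x$ if and only if $b'\in\CB_x$.

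We prove this for all $x$. By the mirror image of Proposition~\ref{prop:real}, we may replace $d$ by the element with entry $1$ at $\beta'_1,\dots,\beta'_l$, if we also replace $x$ by an element depending only on $x$, $d$ and $l$. Then $\iota(b)=t_{n\xi+\nu}v_l$ by Step~2. The increasing product of the reflections in the support of $b'$ is $w'^{-1}v_l=t_{n\xi+\nu}v_l$, and its length is at most the size of that support. So $\iota(b')=t_{n\xi+\nu}v_l$ as well, by Theorem~\ref{thm:real}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aff}.}

\begin{prop}\label{prop:parts}
We have $\nu(b(C,\bla))=\nu_{\bla}$.
\end{prop}

\begin{proof}
We use induction on the total number of parts, for all chambers at once. The case of no parts is clear. Put $b=b(C,\bla)$ and $\nu=\nu(b)$. Choose $j$ with $\lambda^{(j)}\ne\emptyset$, and let $\prec$ and $\prec'$ be as in Theorem~\ref{thm:trap}. Write $\phi=\phi_j$, $K=K_j$, $s=s_{\gamma_j}$, $s'=s_{\gamma_j'}$, and $\tau=s's=t_{\phi^\vee}$. By induction,
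\[
\nu':=\nu(b(C',\bla'))=s_\phi(\nu_{\bla}-\phi^\vee).
\]
The infinite dihedral group $W_K=\langle s,s'\rangle$ is normalized by all translations, and its translations are the powers of $\tau$.

Take a pair $(x,c_0)$ with state $y$ just before $K$. Sweeping through $K$ along $b$, in the orders $\prec$ and $\prec'$, gives elements
\[
y_1\in W_K\,t_{-\nu}\,y,\qquad y_1'\in W_K\,t_{-\nu'}\,y.
\]
Both are states of $(x,(c_0,b))$ just after $K$. So $y_1=y_1'$ whenever this link is nonempty. That is the case for $(x,c_0)=(\iota(b),u_\infty)$. Hence
\[
\nu\equiv\nu'\equiv\nu_{\bla}\pmod{\BZ\phi_j^\vee}.
\]
If two of the partitions are nonempty, the two congruences give $\nu=\nu_{\bla}$.

Otherwise $\nu_{\bla}=r\phi^\vee$ with $r\ge1$, $\nu'=-(r-1)\phi^\vee$, and $\nu=r'\phi^\vee$ for some $r'\in\BZ$. By Lemma~\ref{lem:all} we may take $y=\tau^q$ for any $q\ge0$. A link with state $e$ is nonempty, so $y_1=e$ if and only if $y_1'=e$. We compute both sweeps in $W_K$. The inversions in $K$ of an element whose reduced word begins with $s$ (resp.\ $s'$) form a segment at the end $\gamma_j$ (resp.\ $\gamma_j'$) of $K$.

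For $\prec$, nothing happens before $\delta$, and the step at $\delta$ gives $\tau^{q-r'}$. If $q\ge r'$, the rest of the sweep removes its letters one at a time. If $q<r'$, nothing more happens. So $y_1=e$ if and only if $q\ge r'$.

For $\prec'$, the first root $\gamma_j'$ is in the support, and gives $s'\tau^q$. The next step is at $\delta$, and gives $\tau^{r-1}s'\tau^q=s'\tau^{q-r+1}$. If $q\ge r$, this element begins with $s$, and the rest of the sweep reduces it to $e$. If $q<r$, it begins with $s'$; the only remaining step is at $\gamma_j$, and it increases the length. So $y_1'=e$ if and only if $q\ge r$.

These two conditions agree for all $q\ge0$, and $r\ge1$. Hence $r'=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
Propositions~\ref{prop:real}, \ref{prop:transl} and \ref{prop:parts} show that (1) and (2) are equivalent. The steps of a successful sweep give (3). The implication from (3) to (1) is proved as in Theorem~\ref{thm:real}, using Proposition~\ref{prop:transl} to cross $\delta$.

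To count the steps, let $S$ be the set of roots preceding $\delta$. Translations preserve $\epsilon_S$ on real roots, so $\nu\mapsto\ell_S(t_{-\nu})$ is additive by \eqref{eq:cocycle}. For dominant $\nu$ it equals $-\sum_{\phi\in C}\langle\nu,\phi\rangle$, and hence it does so for all $\nu$. Thus the step at $\delta$ lowers $\ell_S(y)$ by $2\sum_jr_j$. Each real step lowers it by $1$, so $q=\ell(x)-2\sum_jr_j$.
\end{proof}

\subsection{Open problem.}

In indefinite type, the maps $\Theta_c$ are defined by \eqref{eq:transfer}, but we have no combinatorial formula for them. Such a formula would presumably need a parametrization of the imaginary semicuspidal elements, which is not available at present (see \cite{TW}).

\begin{question}
Let $\Fg$ be of indefinite type. Which invariant of an imaginary semicuspidal element $c$ determines $\Theta_c$, in the way that the numbers of parts do in affine type?
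\end{question}

\end{document}
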